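\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand\as{\alpha_{\mathrm{S}}}
\newcommand\ep{\epsilon}
\newcommand\tf[2]{\tfrac{#1}{#2}}
\newcommand\nn{\nonumber}

\begin{document}

\begin{center}
{\Large\bf Drell--Yan lepton pairs at small transverse momentum:\\[0.2cm]
all-order threshold logarithms\\[0.2cm]
in the quark--gluon channel}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the transverse-momentum ($q_T$) spectrum of Drell--Yan pairs at small
$q_T$. Its resummation involves collinear coefficient functions that are known up
to ${\cal O}(\as^3)$. In the quark--gluon channel they contain double logarithms
$\as^n\ln^{2n-1}(1-z)$, which $q_T$ resummation does not sum at any logarithmic
accuracy. We determine the four highest towers of these logarithms to all orders
in $\as$, and we give the first two in closed form. At ${\cal O}(\as^4)$ we obtain
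the exact coefficients of $\ln^7(1-z),\dots,\ln^4(1-z)$, with their full colour
and flavour dependence. These terms lie beyond N$^4$LL accuracy. The same
calculation extends the large-$z$ resummation of the splitting function $P_{qg}$
from three towers to four.
\end{abstract}

\section{Introduction}

Lepton pairs from the decay of a $W$ or $Z/\gamma^*$ boson are among the most
accurately measured final states at hadron colliders. Their transverse-momentum
($q_T$) spectrum enters determinations of the $W$ mass, of the strong coupling
$\as$ and of the parton densities. These uses call for QCD calculations of very
high order.

When $q_T$ is much smaller than the mass $M$ of the pair, the logarithms
$\ln(M^2/q_T^2)$ must be summed to all orders \cite{CSS,formalism}. Bozzi, Catani,
Ferrera, de Florian and Grazzini \cite{BCFFG} did this at next-to-next-to-leading
logarithmic (NNLL) accuracy, including the hard-collinear coefficient at
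${\cal O}(\as^2)$. The collinear functions have since been extended from two loops
\cite{NNLO} to three \cite{LYZZ1,EMV,LYZZ2}, and predictions have reached
approximate N$^4$LL accuracy \cite{N4LL}. The four-loop splitting functions have
recently been computed \cite{P4}. The next level, called N$^4$LL$'$, requires the
collinear functions at four loops. They are unknown, and a recent study
\cite{Assi} estimates them in the large-$\beta_0$ approximation.

Beyond three loops the collinear functions are understood only in limits: large
$\beta_0$ \cite{SV}, small momentum fraction $z$ \cite{Marzani}, and the leading
power as $z\to1$ \cite{LP}. The last limit concerns the flavour-diagonal channel,
where each order contains a single distribution $1/(1-z)_+$. The quark--gluon
channel is suppressed by one power of $1-z$, but it gains two powers of
$\ln(1-z)$ at every order. To our knowledge these logarithms have not been
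resummed, even at leading accuracy.

Similar logarithms have been studied in inclusive quantities. Vogt \cite{Vogt}
found the leading tower of the off-diagonal splitting functions. Almasy, Soar and
Vogt \cite{ASV} obtained three towers, for the splitting functions and for
deep-inelastic scattering, from the cancellation of poles in $d$ dimensions. The
leading tower is also known for the Drell--Yan total cross section \cite{DYLL}.
Effective-theory treatments of deep-inelastic scattering \cite{Beneke20,BSS} have
derived the leading tower from soft-quark factorization.

In this paper we obtain four towers for the $q_T$ spectrum. We combine the
pole-cancellation idea of Refs.~\cite{Vogt,ASV} with soft-quark factorization
\cite{BJV} and with the two-loop radiative jet function \cite{LNSW}. We apply them
to a derivative with respect to the impact parameter, which plays a role like that
of the physical evolution kernels of Ref.~\cite{SMVV}. The outcome is analytic and
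refers to one channel in one limit. It is not a complete N$^4$LL$'$ calculation,
and we present no numerical spectra.

Section~\ref{sec:theory} derives the all-order formula. Section~\ref{sec:results}
fixes its three constants, gives the explicit results and compares them with known
ones. Section~\ref{sec:summary} is a summary.

\section{Transverse-momentum resummation near threshold}
\label{sec:theory}

Consider $h_1+h_2\to V(M,q_T)+X$. Up to power corrections in $q_T/M$, the Mellin
moments of the spectrum are the Bessel transform, with respect to the impact
parameter $b$, of \cite{CSS,formalism}
\begin{align}
W_N(b,M)&=\sum_q\sigma^{(0)}_{q\bar q}\,H_q(\as(M^2))\,S_q(M,b)\,
F_{q/h_1,N}\,F_{\bar q/h_2,N}\;,\nn\\
F_{q/h,N}&=\sum_c C_{qc,N}(\as(b_0^2/b^2))\,f_{c/h,N}(b_0^2/b^2)\;.
\label{W}
\end{align}
Here $b_0=2e^{-\gamma_E}$, $H_q$ is the hard factor, $S_q$ is the Sudakov form
factor, and $f_{c/h}$ are the $\overline{\rm MS}$ parton densities. Moments are
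taken with the weight $z^{N-1}$. The gluon density enters through the combination
$C_{qq,N}\,[f_{q,N}+R_N f_{g,N}]$, where
\begin{equation}
R_N=C_{qg,N}/C_{qq,N}\;.
\end{equation}
A change of resummation scheme rescales all the $C_{qc}$ by one factor, so it
leaves $R_N$ unchanged. In the notation of Ref.~\cite{BCFFG}, at large $N$ and with
all scales equal to $M$, one has
${\cal H}^V_{q\bar q\leftarrow g\bar q,N}=R_N\,{\cal H}^V_{q\bar q\leftarrow q\bar q,N}$.

We compute $R_N$ for $N\to\infty$, dropping relative corrections of order $1/N$.
We set $T_F=1/2$ and use
\begin{equation}
a=\frac{\as}{4\pi},\qquad L=\ln N+\gamma_E,\qquad
\delta=C_A-C_F,\qquad \bar C=2C_F-C_A\;.
\end{equation}
In $d=4-2\ep$ dimensions, $d/d\ln\mu^2$ acts on the coupling as
\begin{equation}
D=-(\ep a+\beta_0a^2+\beta_1a^3+\dots)\,\partial_a\;,
\end{equation}
with $\beta_0=\frac{11}3C_A-\frac23n_f$ and
$\beta_1=\frac{34}3C_A^2-\frac{10}3C_An_f-2C_Fn_f$. Let $\gamma_{cc'}$ be the
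moments of the splitting functions. The diagonal ones are linear in $L$
\cite{Korchemsky}, and their difference is \cite{VMV}
\begin{align}
\Delta&=\gamma_{qq}-\gamma_{gg}=A(a)\,L+B_1a+B_2a^2+\dots,\qquad
A(a)=4\delta\,(a+Ka^2+\dots),\nn\\
K&=(\tf{67}9-2\zeta_2)C_A-\tf{10}9n_f,\qquad B_1=3C_F-\beta_0,\nn\\
B_2&=(\tf32-12\zeta_2+24\zeta_3)C_F^2+(\tf{17}6+\tf{44}3\zeta_2-12\zeta_3)C_FC_A
-(\tf{32}3+12\zeta_3)C_A^2\nn\\
&\quad+(\tf53-\tf83\zeta_2)C_Fn_f+\tf83C_An_f\;.
\end{align}
The derivation takes three published results as given: collinear factorization,
soft-quark factorization of the bare amplitude, and the evolution equation of the
radiative jet function. We state each where it is used.

\medskip
The first input is collinear factorization \cite{CSS,LYZZ2}. The bare
transverse-momentum dependent quark density in a parton $c$ equals
$\sum_{c'}C_{qc'}Z_{c'c}$, times a factor that does not depend on $c$ and that
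contains all ultraviolet and rapidity divergences. The $C_{qc'}$ have no poles in
$\ep$. The partonic densities $Z_{c'c}$ do not depend on $b$, and they obey
$DZ=\gamma Z$. Off-diagonal entries are suppressed by at least $1/N$. The ratio of
the bare densities for $c=g$ and $c=q$ is therefore
\begin{equation}
R_B=\frac{Z_{qg}}{Z_{qq}}+\frac{Z_{gg}}{Z_{qq}}\,R_N\;,
\label{RB}
\end{equation}
where $R_N$ now depends on $a(\mu^2)$, $b\mu$ and $\ep$. Since $R_B$ does not
depend on $\mu$, we have $dR_N/d\ln\mu^2=\Delta R_N-\gamma_{qg}$. At $\mu=b_0/b$ we
define
\begin{equation}
r=NR_N,\qquad p=N\gamma_{qg},\qquad
k=-N\,\frac{\partial R_N}{\partial\ln b^2}\Big|_{\mu\ \rm fixed}\;,
\end{equation}
with expansions $r=\sum_{n\ge1}a^nr_n$, and likewise for $p$ and $k$. Then
$p-k=(\Delta-D)\,r$, that is,
\begin{align}
p_n-k_n&=n\ep\,r_n+\big[4\delta L+B_1+(n-1)\beta_0\big]r_{n-1}\nn\\
&\quad+\big[4\delta KL+B_2+(n-2)\beta_1\big]r_{n-2}+\dots\;.
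\label{rec}
\end{align}
Here $p_n$ is independent of $\ep$ and $r_n$ has no poles. The $\ep^0$ term of
Eq.~(\ref{rec}) thus gives $p_n$, and the remaining terms give $r_n$. So the
$d$-dimensional kernel $k$ determines both the collinear function and the
splitting function.

We assign a term $a^n\ep^mL^j$ of $k$ or $p$ to the \emph{tower}
$\tau=2n-2+m-j$, and the same term of $r$ to the tower $\tau=2n-1+m-j$.
Equation~(\ref{rec}) never feeds a tower into one with smaller $\tau$, and the
terms omitted from it raise $\tau$ by at least four. We write $\simeq$ for equality
in all towers with $\tau\le3$.

\medskip
The second input fixes the form of the $N$ dependence of $k$. Let $P$ be the large
(minus) momentum of the incoming parton and $l$ the total radiated momentum. At
large $N$ the Mellin weight becomes $\exp(-Nl^-/P)$. All real partons are then
soft, and energetic partons occur only in loops. For an incoming quark these loops
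are scaleless. For an incoming gluon, the gauge-invariant collinear quark field
matches, to all orders, onto the gluon field and a single soft-quark operator
(Eq.~(2.28) of Ref.~\cite{BJV}; see also Ref.~\cite{BSS}). The matching
coefficient is the bare radiative jet function
\begin{equation}
J_B(t)=\sum_{i\ge0}J_i(\ep)\,(a_0t^{-\ep})^i,\qquad J_0=1,\qquad t=P\omega\;,
\end{equation}
where $a_0$ is the bare coupling and $\omega$ is the plus momentum carried by the
soft operator.

The transverse-momentum dependent density is built from this same quark field, and
the factor $e^{i{\bf b}\cdot{\bf l}_T}$ acts only on the soft final state. Hence
\begin{equation}
R_B=\frac1N\int d\omega\,d\omega'\,J_B(P\omega)\,J_B^*(P\omega')\,
\sigma(\omega,\omega';P/N,b)\;,
\label{fact}
\end{equation}
where $\sigma$ is a ratio of soft matrix elements that starts at order $a_0$. The
integrals are taken in $d$ dimensions, which regulates their endpoints. Rapidity
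divergences cancel in $R_B$, so boost invariance holds. Together with dimensional
analysis it forces $\omega,\omega'\propto N/(Pb^2)$. A term with $i$ collinear
loops in total is therefore $N^{-1}(a_0b^{2\ep}N^{-\ep})^i$ times a series in
$a_0b^{2\ep}$ with $N$-independent coefficients.

The lowest order of $\sigma$ is the emission of one antiquark, with
$t=l_T^2/(1-z)$. Inserting a power $t^{-\eta}$, we find at large $N$
\begin{align}
&\frac{a_0\,e^{\ep\gamma_E}}{\Gamma(1-\ep)}\int_0^1dz\,z^{N-1}(1-z)^\eta
\int_0^\infty\frac{dl_T^2}{(l_T^2)^{1+\ep+\eta}}\,
\big\langle e^{i{\bf b}\cdot{\bf l}_T}\big\rangle\nn\\
&\qquad=-\frac{a_0}N\,e^{-\eta L}\Big(\frac{b^2}{b_0^2}\Big)^{\ep+\eta}\,
\frac{g(\ep+\eta)}{\ep+\eta}\;,
\label{tree}
\end{align}
where the brackets denote the angular average and
\begin{equation}
g(x)=e^{-\gamma_Ex}\,\Gamma(1-x)=1+\tf12\zeta_2x^2+\tf13\zeta_3x^3+\dots\;.
\end{equation}
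Indeed, the $z$ integral gives $\Gamma(1+\eta)N^{-1-\eta}$, and the $l_T$ integral
gives $(b^2/4)^{\ep+\eta}\,\Gamma(1-\ep)\Gamma(-\ep-\eta)/\Gamma(1+\eta)$.

Let ${\cal E}$ be the set of series
\begin{equation}
X=\sum_{n\ge0}a^n\sum_{i=0}^n x_{n,i}(\ep)\,e^{-i\ep L}\;,
\end{equation}
whose coefficients are Laurent series in $\ep$. This set is closed under products.
We call the terms with $i=n$ the \emph{top part} of $X$. Define $\rho(a,\ep)$ by
$D\rho=A(a)$ and $\rho(0,\ep)=0$. Then $Z_{qq}/Z_{gg}$ equals $e^{\rho L}$ times an
$L$-independent series $1+{\cal O}(a)$. The first term of Eq.~(\ref{RB}) drops out
of the $b$ derivative. Equations (\ref{fact}) and (\ref{tree}) now give three
properties of $k$:
\begin{enumerate}
\item[(i)] $k=a\,e^{\rho L}X$ with $X\in{\cal E}$;
\item[(ii)] the top part of $X$ is
$g(\ep-\partial_L)\big[\sum_iJ_i\,(ae^{-\ep L})^i\big]^2$;
\item[(iii)] $k$ has no poles in $\ep$.
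\end{enumerate}

\medskip
The third input is the renormalization of the jet function \cite{LNSW}. Let $J(L)$
be the $\overline{\rm MS}$ function at the spacelike virtuality $t=\mu^2e^L$, with
its $\ep$ dependence kept. It has no poles, and it obeys
\begin{align}
(D-\partial_L)\,J&=\big[\tf12A(a)\,L+\gamma_J(a,\partial_L)\big]J\;,\label{RGJ}\\
\gamma_J&=-2\zeta_3\bar C\,a\,\partial_L^2-\tf12\kappa\,a^2
+{\cal O}(a\partial_L^4,\,a^2\partial_L,\,a^3)\;,\nn\\
J(0)&=1+a\,\delta\,(c_0+c_1\ep)+{\cal O}(a\ep^2,a^2)\;,\nn
\end{align}
where $c_0=1+\zeta_2$, $c_1=2+\frac{14}3\zeta_3$ and
\begin{align}
\kappa&=(12\zeta_2-8\zeta_3)C_F^2-(\tf{808}{27}+\tf{40}3\zeta_2-16\zeta_3)C_FC_A
+(\tf{790}{27}-8\zeta_3)C_A^2\nn\\
&\quad+(\tf{112}{27}+\tf43\zeta_2)C_Fn_f-\tf{94}{27}C_An_f\;.
\end{align}
These data come from Eqs.~(2.3), (3.3), (3.5) and (3.15) of Ref.~\cite{LNSW}, in
its scheme~1. The non-local kernel there multiplies $t^\eta$ by
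$-\psi(1+\eta)-\psi(1-\eta)-2\gamma_E=2\zeta_3\eta^2+{\cal O}(\eta^4)$. The
constant $\kappa$ is four times the non-logarithmic single pole of the two-loop
counterterm. All omitted terms contribute only to $\tau\ge4$.

We integrate Eq.~(\ref{RGJ}) at fixed $t$, from the scale $t$ to $\mu^2$. Let
$a(s)$ be the $d$-dimensional coupling at the scale $\mu^2e^s$, so that $a(0)=a$
and $d\ln a(s)/ds=-\ep-\beta_0a(s)-\beta_1a(s)^2-\dots$. In the $\zeta_3$ term the
leading-tower solution suffices. At the scale $\mu^2e^s$ it gives
$\partial_L^2J/J=4\delta^2\big(\int_s^Lds'\,a(s')\big)^2-2\delta\,a(L)$. Thus
$J^2\simeq e^f$, with
\begin{align}
f&=-4\delta\int_0^Lds\,(L-s)\big[a(s)+Ka(s)^2\big]+2\delta\,(c_0+c_1\ep)\,a(L)\nn\\
&\quad+\kappa\int_0^Lds\,a(s)^2
+8\zeta_3\bar C\,\delta\,\big[\tf23\delta\,\Omega^3-a(L)\,\Omega\big],
\qquad\Omega=\int_0^Lds\,a(s)\;.
\label{f}
\end{align}

\medskip
We can now state the main result. \emph{There are three constants $s_1,s_2,s_3$
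such that, to all orders in $a$,}
\begin{equation}
\boxed{\;k\simeq a\,\Big[g(\ep-\partial_L)+a\,(s_1+s_2\,\ep+s_3\,\partial_L)\Big]\,e^{f}\;.}
\label{main}
\end{equation}

To prove this, call the operator in brackets ${\cal S}(\partial_L)$ and put
$\tilde k=a\,{\cal S}(\partial_L)J^2$, with the exact $J$. We first check that
$\tilde k$ has properties (i)--(iii) for any $s_i$. Property (iii) holds because
$J$ has no poles. Writing $J=e^{\rho L/2}\hat J$ turns Eq.~(\ref{RGJ}) into
\begin{equation}
(D-\partial_L)\,\hat J=\big[\tf12\rho+\gamma_J(a,\partial_L+\tf12\rho)\big]\hat J\;,
\end{equation}
whose coefficients do not depend on $L$. Since $(D-\partial_L)J_B=0$, the solution
is $\hat J=U(a,\ep,\partial_L)J_B$ with $U=1+{\cal O}(a)$. The operator $U$ acts on
each exponential $e^{-i\ep L}$ by multiplication. So $\hat J$ lies in ${\cal E}$
and has the same top part as $J_B$. Finally,
\begin{equation}
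\tilde k=a\,e^{\rho L}\,{\cal S}(\partial_L+\rho)\,\hat J^2,\qquad
{\cal S}(\partial_L+\rho)=g(\ep-\partial_L)+{\cal O}(a)\;,
\end{equation}
which gives (i) and (ii).

It follows that $k-\tilde k=a\,e^{\rho L}Y$ has no poles, where $Y\in{\cal E}$ has
no top part. In particular $k_1=\tilde k_1$. We proceed by induction on $n$.
Suppose that $k_{n'}\simeq\tilde k_{n'}$ for all $n'<n$. The coefficient of $a^q$
in $e^{-\rho L}$ has at most $q$ powers of $L$ and at most $q$ powers of $1/\ep$,
so multiplication by it never lowers $\tau$. For each integer $\tau\le3$, the tower
$\tau$ of $k_n-\tilde k_n$ therefore equals that of the $a^n$ term of $aY$. It has
the form
\begin{equation}
\ep^{\tau+2-2n}\sum_{i=0}^{n-2}y_i\,e^{-i\ep L}
\end{equation}
with $n-1$ numbers $y_i$. The absence of poles requires $\sum_iy_i\,i^j=0$ for
$0\le j<2n-2-\tau$. If $n\ge\tau+1$, there are at least $n-1$ such conditions. They
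form a Vandermonde system, and all $y_i$ vanish.

Only three cases are left:
\begin{equation}
(n,\tau)=(2,2):\ y\,,\qquad (2,3):\ y\,\ep\,,\qquad
(3,3):\ y\,\frac{1-e^{-\ep L}}{\ep}\;.
\end{equation}
The first two are removed by the choice of $s_1$ and $s_2$. The constant $s_3$ does
not affect $\tilde k_2$, and it adds $-4\delta s_3(1-e^{-\ep L})/\ep$ to the tower
$\tau=3$ of $\tilde k_3$. Since $\delta\ne0$ in QCD, it removes the third case.
This completes the induction and proves Eq.~(\ref{main}).

Equations (\ref{f}), (\ref{main}) and (\ref{rec}) thus give the four highest
logarithms of $r_n$ and $p_n$ for every $n$, by polynomial algebra alone.

\section{Results for the quark--gluon channel}
\label{sec:results}

We first expand Eq.~(\ref{main}). Write $k_n=\sum_m\ep^mk_n^{[m]}$, and likewise
for $r_n$. Besides $k_1=g(\ep)$, the coefficients needed up to four loops are
\begin{align}
k_2^{[0]}&=-2\delta L^2+2\delta+s_1,\nn\\
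k_2^{[1]}&=\tf23\delta L^3-2\delta(1-2\zeta_2)L+4\delta(1+\zeta_3)+s_2,\nn\\
k_2^{[2]}&\simeq-\tf16\delta L^4+\delta(1-3\zeta_2)L^2-4\delta L,\nn\\
k_2^{[3]}&\simeq\tf1{30}\delta L^5-\tf13\delta(1-3\zeta_2)L^3
+2\delta(1-\tf13\zeta_3)L^2,\nn\\
k_3^{[0]}&\simeq2\delta^2L^4+\tf23\delta\beta_0L^3
-2\delta\big[2\delta(1-2\zeta_2)+K+s_1\big]L^2\nn\\
&\quad+\big[\kappa-2\delta\beta_0-8\zeta_3\delta C_A-4\delta s_3\big]L,\nn\\
k_3^{[1]}&\simeq-\tf43\delta^2L^5-\tf12\delta\beta_0L^4
+\tf23\delta\big[8\delta(1-3\zeta_2)+2K+s_1\big]L^3\nn\\
&\quad+\big\{\delta\big[8\delta(4\zeta_3-1)+12\zeta_3\bar C+(3-2\zeta_2)\beta_0
+2s_3-2s_2\big]-\kappa\big\}L^2,\nn\\
k_3^{[2]}&\simeq\tf59\delta^2L^6+\tf7{30}\delta\beta_0L^5
-\tf16\delta\big[(22-74\zeta_2)\delta+4K+s_1\big]L^4\nn\\
&\quad+\tf13\big\{\delta\big[32\delta(1-3\zeta_3)-28\zeta_3\bar C-7(1-\zeta_2)\beta_0
-2s_3+2s_2\big]+2\kappa\big\}L^3,\nn\\
k_4^{[0]}&\simeq-\tf43\delta^3L^6-\tf43\delta^2\beta_0L^5
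+\big\{2\delta^2\big[2\delta(1-4\zeta_2)+2K+s_1\big]-\tf13\delta\beta_0^2\big\}L^4\nn\\
&\quad+\big\{\tf83\delta^2\big[(2-3\zeta_2)\beta_0+4\zeta_3(2\bar C+5\delta)+3s_3\big]\nn\\
&\qquad+\tf23\delta\big[\beta_1+\beta_0(2K+s_1)-3\kappa\big]\big\}L^3,\nn\\
k_4^{[1]}&\simeq\tf43\delta^3L^7+\tf{13}9\delta^2\beta_0L^6
-\big\{\tf43\delta^2\big[(5-22\zeta_2)\delta+3K+s_1\big]-\tf25\delta\beta_0^2\big\}L^5\nn\\
&\quad+\big\{\tf13\delta^2\big[(24-344\zeta_3)\delta-112\zeta_3\bar C
-(29-56\zeta_2)\beta_0+6s_2-20s_3\big]\nn\\
&\qquad+\tf16\delta\big[16\kappa-4\beta_1-\beta_0(10K+3s_1)\big]\big\}L^4\;.
\label{table}
\end{align}
The recursion (\ref{rec}) starts from $p_1=1$ and $r_1=(1-g(\ep))/\ep$. To pass to
$z$ space we set $\ell=\ln(1-z)$ and use
\begin{equation}
\frac{(-L)^j}N\;\longleftrightarrow\;
\ell^j-\binom j2\zeta_2\,\ell^{j-2}+2\binom j3\zeta_3\,\ell^{j-3}+\dots\;,
\label{inv}
\end{equation}
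which follows from the moments of $(1-z)^\eta$. We call $R_n(z)$ and $P_n(z)$ the
functions with moments $r_n^{[0]}/N$ and $p_n/N$. Up to three loops, $R_n$ is the
$z\to1$ limit of the coefficient $I_{qg}^{(n)}$ of Refs.~\cite{LYZZ1,LYZZ2}. The
function $P_n$ is the $n$-loop singlet $P_{qg}$ divided by $2n_f$.

Three known endpoint coefficients fix the constants. They are taken from the
splitting functions \cite{VMV} and from the two-loop collinear function
\cite{NNLO}:
\begin{align}
P_2\big|_{\ell^0}&=(5-4\zeta_2)C_F+2(1+\zeta_2)C_A,\qquad
R_2\big|_{\ell^0}=-2C_A-5C_F+7\zeta_3\bar C,\nn\\
P_3\big|_{\ell^1}&=(-\tf{475}{27}+\tf{22}3\zeta_2+40\zeta_3)C_A^2
+(\tf{952}{27}-6\zeta_2-104\zeta_3)C_AC_F\nn\\
&\quad-(17-64\zeta_3)C_F^2+(\tf{76}{27}-\tf43\zeta_2)C_An_f-\tf{94}{27}C_Fn_f\;.
\end{align}
Let $r_{20}=R_2|_{\ell^0}-\frac23\zeta_3\delta$ be the constant term of
$r_2^{[0]}$. Equations (\ref{rec}), (\ref{table}) and (\ref{inv}) give
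\begin{align}
2\delta+s_1&=P_2\big|_{\ell^0}-2\zeta_2\delta,\nn\\
4\delta(1+\zeta_3)+s_2&=\tf32\zeta_2C_F-2r_{20},\nn\\
4\delta\,(s_3-r_{20})&=P_3\big|_{\ell^1}+\kappa
+\delta\big[B_1-2\zeta_2\beta_0-8\zeta_3C_A-\tf{16}3\zeta_3\delta\big]\;.
\label{match}
\end{align}
Their solution is
\begin{align}
s_1&=(7-2\zeta_2)\,C_F,\nn\\
s_2&=(14+\tf32\zeta_2)\,C_F+\tf23\zeta_3\,(17C_A-38C_F),\nn\\
s_3&=-3\zeta_2C_F+\zeta_3\,(2C_F-3C_A)\;.
\label{s}
\end{align}
The last line of Eq.~(\ref{match}) provides a consistency test. Neither
$P_3|_{\ell^1}$ nor $\kappa$ is divisible by $C_A-C_F$, but their sum is, and $n_f$
cancels in $s_3$. This is what one expects of a constant that describes a one-loop
correction to soft-quark emission.

With no freedom left, the recursion gives at $\ep=0$ the results $r_1=0$ and
\begin{align}
r_2&=-\tf13\delta L^3+\delta(1-\zeta_2)L+r_{20},\\
r_3&=\tf13\delta^2L^5+\tf1{36}\delta\,(5\beta_0-3C_F)L^4
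-\tf29\delta\big[5(1-3\zeta_2)\delta+2K+s_1\big]L^3\nn\\
&\quad+\big\{\tf13\kappa+\tf16\delta\big[(\zeta_2-5)\beta_0+(59+9\zeta_2)C_F
+\zeta_3(12C_A-88C_F)\big]\big\}L^2+{\cal O}(L),\\
r_4&=-\tf{23}{135}\delta^3L^7+\tf1{540}\delta^2(57C_F-112\beta_0)L^6\nn\\
&\quad+\big\{\tf1{36}\delta^2\big[(24-140\zeta_2)\delta+25K+10s_1\big]
-\tf1{720}\delta\,(9C_F^2-33C_F\beta_0+46\beta_0^2)\big\}L^5\nn\\
&\quad+\big\{\tf1{36}\delta^2\big[8\delta+(43-84\zeta_2)\beta_0-(161+96\zeta_2)C_F
+\tf83\zeta_3(64C_A+53C_F)\big]\nn\\
&\qquad+\tf1{144}\delta\big[18\beta_1-3B_2-64\kappa+4K(11\beta_0-6C_F)
+2s_1(7\beta_0-3C_F)\big]\big\}L^4\nn\\
&\quad+{\cal O}(L^3)\;.
\label{r4}
\end{align}
Equation~(\ref{r4}) is the new four-loop result. For $C_A=3$ and $C_F=4/3$, these
expressions read in $z$ space
\begin{align}
R_2&=0.5556\,\ell^3-1.6667\,\ell-15.471,\label{R2}\\
R_3&=-0.9259\,\ell^5+(2.3611-0.1543\,n_f)\,\ell^4+(14.151-0.8230\,n_f)\,\ell^3\nn\\
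&\quad-(34.211-1.4813\,n_f)\,\ell^2+{\cal O}(\ell),\label{R3}\\
R_4&=0.7888\,\ell^7-(5.9465-0.3841\,n_f)\,\ell^6
-(16.776-0.6495\,n_f-0.0473\,n_f^2)\,\ell^5\nn\\
&\quad+(218.14-16.477\,n_f+0.3772\,n_f^2)\,\ell^4+{\cal O}(\ell^3)\;.
\end{align}
In the scheme of Refs.~\cite{LYZZ1,LYZZ2}, the diagonal coefficient behaves as
$I_{qq}^{(2)}\to d_2/(1-z)_+$, with
$d_2=(28\zeta_3-\frac{808}{27})C_AC_F+\frac{112}{27}C_Fn_f$. The four-loop
coefficient in that scheme is thus
$I_{qg}^{(4)}=R_4+\frac13\delta\,d_2\,\ell^4+{\cal O}(\ell^3)$.

\medskip
The first two towers can be summed in closed form. Put $x=\ep L$,
$u=4\delta aL^2$ and $\lambda=1/(4\delta L)$. To this accuracy Eq.~(\ref{main})
reads $k=a\,e^{-ue_0}(1+\lambda\beta_0u^2e_1)$, where
\begin{equation}
e_j(x)=\frac1{j+1}\int_0^1d\xi\,\Big(\frac{1-e^{-x\xi}}x\Big)^{j+1}\;.
\end{equation}
We introduce the generating functions
\begin{equation}
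\hat r=\sum_n\frac{n!\,r_n\,v^n}{L\,(4\delta L^2)^{n-1}},\qquad
\hat k=\sum_n\frac{(n-1)!\,k_n\,v^n}{(4\delta L^2)^{n-1}}\;,
\end{equation}
and define $\hat p$ like $\hat k$. Then $\hat k=G+2\lambda\beta_0e_1G^3$ with
$G=v/(1+ve_0)$, and Eq.~(\ref{rec}) becomes
\begin{equation}
\hat p(v)-\hat k(v,x)=(x+v)\,\hat r+\lambda v\,(B_1+\beta_0\,v\partial_v)\,\hat r\;.
\label{borel}
\end{equation}
Since $\hat r$ is a power series in $x$ and $v$, we may set $x=-v$, which
determines $\hat p$. Let $h=v/(e^v-1)$, so that $vh'=h(1-h-v)$. At $x=-v$ one has
$G=vh$ and $2e_1G^3=vh(\frac v2-h+h^2)$. At order $\lambda^0$ this gives
$\hat p=vh$ and $\hat r=(vh-G)/(x+v)$. The limits of the latter at $x=-v$ are
\begin{equation}
\hat r=h(2-2h-v),\qquad
v\partial_v\hat r=h\big(1-h-2v+\tf32vh+\tf12v^2\big)\;.
\end{equation}
Inserting them into the ${\cal O}(\lambda)$ term of Eq.~(\ref{borel}) yields
\begin{equation}
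\hat p=vh\,\Big\{1+\lambda\,(2-2h-v)\big[B_1+\tf12\beta_0(1-h-v)\big]\Big\}\;.
\end{equation}
We then solve Eq.~(\ref{borel}) at $x=0$, where $e_0=\frac12$ and $e_1=\frac16$:
\begin{align}
\hat r&=h-\frac2{2+v}+\lambda B_1\Big[vh'-h^2+\frac2{2+v}\Big]\nn\\
&\quad-\lambda\beta_0\Big[\Big(h+\frac v2\Big)vh'+\frac{2v}{(2+v)^2}
+\frac{8v^2}{3(2+v)^3}\Big]+{\cal O}(\lambda^2)\;.
\label{closed}
\end{align}
Replacing $v^n$ by $u^n/n!$ in this series gives $4\delta LN\,R_N$. In particular,
the leading tower is
\begin{equation}
R_N=\frac1{4\delta L\,N}\left[\,\sum_{n\ge0}\frac{{\sf B}_n}{(n!)^2}\,u^n-e^{-u/2}\right],
\qquad u=\frac{\as}{\pi}\,(C_A-C_F)\,L^2\;,
\label{LL}
\end{equation}
where ${\sf B}_n$ are the Bernoulli numbers, with ${\sf B}_1=-\frac12$. The sum is
the function that Vogt found in $P_{qg}$ \cite{Vogt}. The exponential is the
Sudakov factor between the scale $1/b^2$ and the virtuality $N/b^2$ of the quark
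that enters the hard process.

\medskip
We now compare with known results that were not used as input. The three
logarithmic coefficients in Eq.~(\ref{R2}), namely $\frac59$, $0$ and $-\frac53$,
agree with $I_{qg}^{(2)}$ in Ref.~\cite{LYZZ2}. For the three-loop splitting
function we find
\begin{equation}
P_3=\tf23\delta^2\ell^4+\tf13\delta B_1\ell^3-2\delta(K+s_1)\,\ell^2+{\cal O}(\ell)\;,
\end{equation}
in agreement with Ref.~\cite{VMV}. At four loops the $\ell^6$ term cancels, and
\begin{align}
2P_4&=(1.85185-0.411523\,n_f)\,\ell^5
+(35.6878-3.51166\,n_f-0.0823045\,n_f^2)\,\ell^4\nn\\
&\quad-(151.02-28.599\,n_f+1.0974\,n_f^2)\,\ell^3+{\cal O}(\ell^2)\;.
\label{P4}
\end{align}
The first line reproduces the results of Refs.~\cite{SMVV,ASV}, as listed in
Ref.~\cite{FHMV}, to all digits shown. By Eq.~(\ref{rec}), $p_4$ depends on $r_3$
and on $k_4^{[0]}$. This agreement therefore tests the first three towers of
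Eq.~(\ref{main}) at four loops.

The fourth tower has passed only the consistency test below Eq.~(\ref{s}). Two
direct tests are possible, and we have not carried them out.
Equation~(\ref{R3}) can be compared with the full three-loop functions
\cite{LYZZ1,EMV,LYZZ2}, and the second line of Eq.~(\ref{P4}) with the new
four-loop splitting function \cite{P4}.

To use the results in Eq.~(\ref{W}), one keeps the exact $C_{qg,N}$ up to three
loops and adds the terms of order $a^4$ and higher in $C_{qq,N}\,r/N$. This leaves
the spectrum, and its integral over $q_T$, unchanged up to ${\cal O}(\as^3)$. The
new terms are the dominant higher-order corrections to $C_{qg,N}$ when $\ln N$ is
large, with $q_T\ll M/N$. At moderate $N$ the lower logarithms can be as important
as the ones obtained here, so we make no claim about the numerical effect on
central $Z$ production.

\section{Summary}
\label{sec:summary}

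We have studied the quark--gluon channel of the Drell--Yan $q_T$ spectrum near the
partonic threshold. The dependence of its collinear function on the impact
parameter is governed by a $d$-dimensional kernel. Factorization and the absence of
poles fix four towers of this kernel up to three constants, which follow from known
two- and three-loop results.

The collinear function was included at ${\cal O}(\as^2)$ in Ref.~\cite{BCFFG}, and
at ${\cal O}(\as^3)$ in the most accurate later predictions. Equations (\ref{rec}),
(\ref{main}) and (\ref{s}) give its terms $\as^n\ln^{2n-1-\tau}(1-z)$ for
$\tau=0,1,2,3$ and every $n$. The first two towers are summed in
Eq.~(\ref{closed}), and the four-loop terms are given in Eq.~(\ref{r4}). The same
equations give four towers of the splitting function $P_{qg}$ to all orders.

A complete N$^4$LL$'$ prediction still needs the remaining four-loop terms in all
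channels. A fifth tower would require the tower $\tau=4$ of the jet function and
further matching constants. The numerical effect at large mass and at forward
rapidity also remains to be studied.

\end{document}
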